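# Inequivalence of Cyclic Proofs and Explicit Induction in Transitive Closure Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper compares cyclic proofs with explicit induction in transitive closure logic. For first-order logic with inductive predicates, Berardi and Tatsuta separated the two, but their example becomes provable by induction once an order predicate is added. Transitive closure logic defines such predicates by itself, and Cohen and Rowe asked whether cyclic proofs are still stronger there. We show that they are. We give a sequent about graph reachability that has a cut-free cyclic proof, and we refute it in a Henkin model. The model is a generic forest on which a descent of eight vertices continues forever, while every definable transitive closure depends only on bounded neighbourhoods. The same model shows that $\mathrm{CLKID}^\omega$ proves a sequent that $\mathrm{LKID}$ cannot prove even after adding transitive closures of arbitrary formulas, with parameters and nesting.

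## 1 Introduction

A *cyclic proof* [3,4] is a finite derivation in which some leaves, the *buds*, are linked back to inner nodes, their *companions*. It is accepted if it satisfies the *global trace condition*: along each infinite path, some inductive formula is unfolded infinitely often. No induction hypothesis has to be written down. A basic question is whether this only makes proofs easier to find, or whether it proves more.

Brotherston and Simpson [4] conjectured that their cyclic system $\mathrm{CLKID}^\omega$ is equivalent to the system $\mathrm{LKID}$ with explicit induction. The conjecture holds in the presence of arithmetic [2,13]. Cyclic proofs can also be translated into inductive ones when the target system has ordinal approximations [14] or a transitive well-founded relation that measures progress [9].

Berardi and Tatsuta [1] refuted the conjecture in general with the 2-Hydra statement. They also showed that $\mathrm{LKID}$ proves this statement, assuming that $0$ is not a successor, once one adds the productions
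$$\frac{}{x\le x}\qquad\qquad\frac{x\le y}{x\le sy}.$$
Thus their separation rests on the absence of one transitive closure from the language.

Transitive closure logic has no such gap, because it can form the closure of any formula. Cohen and Rowe [6,7] introduced a cyclic system $\mathrm{CRTC}^\omega_G$ for this logic. They proved that it contains the system $\mathrm{RTC}_G$ with explicit induction, and that the two are equivalent under arithmetic. They observed that 2-Hydra does not separate the systems, and they left their equivalence in general as an open problem.

This paper solves that problem: **$\mathrm{CRTC}^\omega_G$ is strictly stronger than $\mathrm{RTC}_G$.**

The separating sequent describes a game on a directed graph. Eight tokens lie on vertices reachable from a vertex $0$. In each round, some tokens may be replaced by copies of others, and then every token walks back between one and six edges. The sequent says that no nonempty set of positions allows the game to continue, avoiding $0$, whichever edges are chosen. This is an instance of size-change termination [11]. Its cyclic proof has no cuts and only one companion.

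The usual argument for the sequent considers the largest distance of a token from $0$. To show that explicit induction has no substitute for this argument, we follow Berardi and Tatsuta in building a Henkin countermodel. We also borrow two features of 2-Hydra: heads that shrink at speeds one and two, and regrowth by copying. The new difficulty is that every definable relation must have a definable transitive closure. A set of positions chosen too freely would allow parameters to encode paths to $0$, and a set chosen too rigidly would reveal distances. We use a sparse set that is generic in the sense of Fraïssé's construction [10], and we prove that all formulas are local, in the spirit of Gaifman [8].

The result carries over to $\mathrm{CLKID}^\omega$. Our cyclic proof copies tokens by substituting variables for variables. These substitutions are among those that Saotome and Nakazawa [12] eliminate from cut-free proofs, so in $\mathrm{CLKID}^\omega$ the separation needs neither cut nor substitution.

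**Structure of the paper.** Section 2 recalls the proof systems and gives the cyclic proof. Section 3 constructs the countermodel and proves the main theorem. Section 4 treats $\mathrm{CLKID}^\omega$, and Section 5 concludes. One computation is deferred to Appendix A.

## 2 Proof Systems for Transitive Closure Logic

We follow Cohen and Rowe [6,7]. We write $[n]$ for $\{1,\dots,n\}$.

### 2.1 The Systems $\mathrm{RTC}_G$ and $\mathrm{CRTC}^\omega_G$

The language extends first-order logic with equality by formulas $(\mathit{RTC}_{x,y}\,\varphi)(s,t)$, which we abbreviate to $\varphi^*(s,t)$. Here $x$ and $y$ are single variables, bound in $\varphi$. The formula $\varphi$ may contain other free variables and further closures. Sequents are pairs of finite sets of formulas.

**Definition 1 (Proof systems).** The system $\mathrm{RTC}_G$ extends the classical sequent calculus with equality, cut and substitution by the rules
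$$\frac{}{\Gamma\vdash\Delta,\varphi^*(s,s)}\qquad
\frac{\Gamma\vdash\Delta,\varphi^*(s,u)\quad\ \Gamma\vdash\Delta,\varphi(u,t)}{\Gamma\vdash\Delta,\varphi^*(s,t)}$$
$$\frac{\Gamma,\psi(x),\varphi(x,y)\vdash\Delta,\psi(y)}{\Gamma,\psi(s),\varphi^*(s,t)\vdash\Delta,\psi(t)}\ (\mathrm{Ind}),$$
where $x,y$ are eigenvariables. The system $\mathrm{CRTC}^\omega_G$ replaces (Ind) by
$$\frac{\Gamma,s=t\vdash\Delta\qquad\Gamma,\varphi^*(s,z),\varphi(z,t)\vdash\Delta}{\Gamma,\varphi^*(s,t)\vdash\Delta}\ (\mathrm{Case}),$$
where $z$ is fresh, and it allows buds. A *trace* follows a closure formula in the antecedents along a path. It passes from $\tau[\theta]$ to $\tau$ at a substitution $\theta$. It *progresses* when it passes from the principal formula of (Case) to $\varphi^*(s,z)$. Otherwise it is unchanged. In a proof, every infinite path must have a tail with an infinitely progressing trace.

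**Definition 2 (Henkin models).** Let $M$ be a first-order structure and $\mathcal D$ a family of subsets of $M$. Declare $\varphi^*(s,t)$ true if $t$ belongs to every member of $\mathcal D$ that contains $s$ and is closed under $\varphi$. The pair $(M,\mathcal D)$ is a *Henkin model* if, under this interpretation, $\mathcal D$ contains every set definable with parameters.

**Theorem 1 ([5,6]).** *Every sequent provable in $\mathrm{RTC}_G$ is true in all Henkin models and is provable in $\mathrm{CRTC}^\omega_G$.*

### 2.2 The Descent Sequent

Our signature consists of a constant $0$, a binary predicate $E$, and an 8-ary predicate $B$. We read $E(y,x)$ as "$y$ is a child of $x$", and we put
$$R(t):=(\mathit{RTC}_{y,x}\,E(y,x))(0,t).$$

A *position* is an 8-tuple $\vec x$. A *move* is a pair $(\pi,\vec d)$ with $\pi:[8]\to[8]$ and $\vec d\in[6]^8$. We write $\vec x_\pi$ for $(x_{\pi(1)},\dots,x_{\pi(8)})$. The *outcomes* of the move at $\vec x$ are all positions $\vec y$ in which each $y_i$ is a descendant of $x_{\pi(i)}$ at depth $d_i$.

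**Definition 3 (Descent sequent).** Put
$$\Box_u\varphi:=\neg(0=u)\wedge\forall v.\,(E(v,u)\to\varphi[v/u]),\qquad
G_{\vec d}(\vec u):=\Box_{u_1}^{d_1}\cdots\Box_{u_8}^{d_8}B(\vec u),$$
$$H:=\forall\vec x.\Big(B(\vec x)\to\bigvee_{(\pi,\vec d)}G_{\vec d}(\vec x_\pi)\Big),$$
where the disjunction ranges over all moves. The sequent $\mathsf{Desc}$ is
$$H,\ R(x_1),\dots,R(x_8),\ B(\vec x)\ \vdash\ .$$

**Lemma 1.** *$\mathsf{Desc}$ has a cut-free proof in $\mathrm{CRTC}^\omega_G$.*

*Proof.* We work upwards from the root. Instantiate $H$ at $\vec x$ while keeping a copy of $H$. Then apply $(\to\mathrm L)$, $(\vee\mathrm L)$ and weakening. For each move, this leaves the conclusion of
$$\frac{H,\ R(u_1),\dots,R(u_8),\ G_{\vec d}(\vec u)\vdash}{H,\ R(x_{\pi(1)}),\dots,R(x_{\pi(8)}),\ G_{\vec d}(\vec x_\pi)\vdash}\ (\mathrm{Subst}),$$
where the $u_i$ are distinct variables. For fresh $v$, the rule
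$$\frac{\Gamma,R(v),\varphi[v/u]\vdash}{\Gamma,R(u),\Box_u\varphi\vdash}$$
is derivable without cut. To see this, apply (Case) to $R(u)$. The first premise closes by $\neg(0=u)$. In the second premise, instantiate the universal formula at $v$ and use $E(v,u)$.

Apply this derived rule $d_i$ times in coordinate $i$, for $i=1,\dots,8$. The result is a renaming of $\mathsf{Desc}$. One more substitution gives a bud whose companion is the root.

An infinite path visits the root infinitely often. Each $R(x_i)$ at one visit is reached by a progressing trace from $R(x_{\pi(i)})$ at the previous visit, where $\pi$ belongs to the move taken in between. These occurrences form an infinite, finitely branching forest with eight roots. König's lemma gives an infinitely progressing trace. ∎

## 3 Unprovability of the Descent Sequent in $\mathrm{RTC}_G$

We construct a Henkin model in which $H$ holds, $B$ is nonempty, and every element satisfies $R$. There are three steps.

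First, we define *legal* interpretations of $B$ on forests, and we show that finite legal patterns can be realized on a new tree. Iterating this gives a structure $M$ in which quantifiers preserve locality.

Secondly, we show that a single vertex moving through $M$ can stay away from all $B$-tuples that it forms with fixed parameters.

Finally, we deduce that closures preserve locality as well.

### 3.1 Blocks and Legal Relations

Let $\mathbb T$ be the directed tree in which every vertex has four children and four parents. A *forest* is a disjoint union of copies of $\mathbb T$, one of which contains the vertex $0$. Distances, geodesics and connectedness refer to the underlying undirected graph. The set $N_r(A)$ consists of the vertices within distance $r$ of $A$.

On each tree we fix an integer *level* $\ell$ that increases by one from parent to child. The *cone* of $u$ consists of $u$ and its descendants. We use two elementary facts.

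- **(T1)** Every embedding of a finite connected subgraph of $\mathbb T$ into $\mathbb T$ extends to an automorphism.
- **(T2)** The geodesic from $z$ to $u$ enters the cone of $u$ at the vertex of the cone nearest to $z$, and from there it only ascends. If $v$ is in this cone, the geodesic from $z$ to $v$ follows an initial part of the geodesic from $z$ to $u$, and then only descends.

A *labelling* is an integer function $\beta$ on the vertices such that every $x$ has two children labelled $\beta(x)$ and two labelled $\beta(x)+1$. A *gauge* is a function on positions of the form
$$g(\vec x)=\ell(x_a)-\ell(x_b)+\frac1{48}\sum_{i=1}^8\beta(x_i)+c,$$
where $a\ne b$ are in $[4]$, $\beta$ is a labelling, and $c$ is real. A *schedule* is a function $f:\mathbb Z\to\mathbb Z$ whose increments $f(l+1)-f(l)$ are $2$ or $3$, with only finitely many equal to $3$. Thus $f(l)-2l$ is bounded.

For $k\in[4]$, the coordinates $k$ and $k+4$ form the *$k$-th pair*.

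**Definition 4 (Blocks).** A *block* $Y$ is given by *apexes* $u_1,\dots,u_8$, schedules $f_1,\dots,f_4$, and a gauge $g$. It contains the positions $\vec x$ such that

- each $x_i$ is in the cone of $u_i$,
- $\ell(x_{k+4})=f_k(\ell(x_k))$ for each $k\in[4]$, and
- $|g(\vec x)|\le1$.

The schedules prevent one moving vertex from following a block. The gauge will allow a moving vertex to avoid it.

Call $e\in\{1,2\}^4$ *suitable for $g$ at $\vec x$* if $e_a=1$, and $e_b=2$ exactly when $g(\vec x)>0$.

**Lemma 2.** *Let $|g(\vec x)|\le1$, and let $e$ be suitable for $g$ at $\vec x$. Suppose each $y_i$ is a descendant of $x_i$ at depth at most $6$, and at depth $e_i$ for $i\in\{a,b\}$. Then $|g(\vec y)|\le1$.*

*Proof.* The label term increases by a number in $[0,1]$. The level term changes by $-1$ if $g(\vec x)>0$, and by $0$ otherwise. ∎

For $\vec x\in Y$ and suitable $e$, the corresponding *regular move* has
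$$\pi=\mathrm{id},\qquad d_k=e_k,\qquad d_{k+4}=f_k(\ell(x_k)+e_k)-f_k(\ell(x_k)).$$
By Lemma 2, all its outcomes lie in $Y$.

**Definition 5 (Sparse families).** A position $\vec x$ is *$\delta$-close* to $Y$ if each $x_i$ is within distance $\delta$ of the cone of $u_i$, and $|\ell(x_{k+4})-f_k(\ell(x_k))|\le\delta$ for each $k$. A finite family of blocks is *sparse* if, for every $\delta\in\mathbb N$, each position is $\delta$-close to at most $(\delta+1)^{1/4}$ of its members.

Each block lies in one product of eight trees. Blocks in different products are never close to the same position, so sparseness can be checked separately in each product.

**Definition 6 (Legal relations).** Let $U\supseteq N_6(0)$ be a subset of a forest, and let $B\subseteq U^8$. The elements of $B$ are called *marks*. The relation $B$ is *legal on $U$* if the following hold.

- **(L1)** No mark has a coordinate in $N_6(0)$.
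- **(L2)** Every mark $\vec x$ with $N_6(\{x_1,\dots,x_8\})\subseteq U$ has a move all of whose outcomes are marks.
- **(L3)** For all finite connected $U_1,\dots,U_8\subseteq U$, the marks in $U_1\times\dots\times U_8$ are covered by a sparse family.

By (L1) and (L2), a relation that is legal on a whole forest satisfies $H$.

**Lemma 3 (Pull-backs).** *Let $B$ be legal on $U'$, and let $U\supseteq N_6(0)$ be a finite subset of a forest. Suppose $\theta:U\to U'$ maps $0$ to $0$ and is an embedding on each connected component of $U$. Then $\theta^{-1}B$ is legal on $U$.*

*Proof.* Conditions (L1) and (L2) hold because $\theta$ maps each ball contained in $U$ isomorphically onto a ball.

For (L3), we may assume that $U_1,\dots,U_8$ are components of $U$. Take a sparse family covering the marks in $\prod_i\theta(U_i)$. By (T1), extend each $\theta|_{U_i}$ to an isomorphism of trees. Pull the apexes back along these eight isomorphisms, and translate the schedules by the resulting changes of level. This preserves closeness, and hence sparseness.

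It remains to pull back the gauges. For a labelling $\beta$, the increments of $\beta\circ\theta$ on the edges of $U$ extend to the increments of a labelling $\beta'$. Both $\beta'-\beta\circ\theta$ and $\ell-\ell\circ\theta$ are constant on each $U_i$. These constants can be absorbed into the constant of the gauge. ∎

### 3.2 Realizing Patterns on a New Tree

To realize a pattern, we must continue the game forever from its marks. We do so by copying all tokens into the new tree, one pair at a time.

**Lemma 4 (Completion).** *Let $T$ be a tree of a forest. Let $X$ be a finite set of positions, each with a coordinate in $T$, that is covered by a sparse family. For every $X'\subseteq X$, there is a set $W\supseteq X'$ such that:*

1. *every position in $W$ has a move all of whose outcomes are in $W$;*
2. *every position in $W$ has a coordinate in $T$, and each of its coordinates lies in the cone of a coordinate of a position in $X'$;*
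3. *$W\setminus T^8$ is finite;*
4. *$X\cup W$ is covered by a sparse family.*

*Proof.* Let $\vec x$ have a coordinate $x_{i_0}\in T$, and let $\vec x$ lie in a block $Y$ of a sparse family $\mathcal Y$. We construct $W$ satisfying 1–3 for $X'=\{\vec x\}$ and covered by a sparse family that extends $\mathcal Y$. The lemma follows by treating the elements of $X'$ in succession.

Call a pair *foreign* if one of its coordinates is outside $T$. We use induction on the number of foreign pairs of $\vec x$.

*Base case.* Take all $\vec y\in Y$ with each $y_i$ in the cone of $x_i$. This set is closed under regular moves.

*Induction step.* Let the $j$-th pair be foreign. Put $\pi(j)=\pi(j+4)=i_0$, and $\pi(i)=i$ otherwise. Let the gauge $g$ of $Y$ have indices $a,b$. Choose
$$b'\in[4]\setminus\{a,b,j\},\qquad a'\in[4]\setminus\{b,b',j\},$$
and a gauge $g'$ with indices $a',b'$ and $g'(\vec x_\pi)=0$.

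For an integer $t>\ell(x_{i_0})$, let $Y'$ be the block with apexes $\vec x_\pi$ and gauge $g'$. Its schedules are those of $Y$, except that the $j$-th is $l\mapsto 2l-t$.

For large $t$, the family $\mathcal Y\cup\{Y'\}$ is sparse. Only the values $\delta<(|\mathcal Y|+1)^4$ need checking. For these values, the quantity $\ell(y_{j+4})-2\ell(y_j)$ is bounded below, independently of $t$, on positions $\vec y$ that are $\delta$-close to a member of $\mathcal Y$. It is at most $\delta-t$ on positions $\delta$-close to $Y'$. So no position is $\delta$-close to both when $t$ is large. Fix such a $t$.

Starting from $\vec x$, make regular moves in $Y$. At each position $\vec y$, choose $e$ suitable both for $g$ at $\vec y$ and for $g'$ at $\vec y_\pi$. The choice of $a',b'$ makes this possible. By Lemma 2, every position reached satisfies
$$\vec y\in Y,\qquad |g'(\vec y_\pi)|\le1.$$
Each move raises $\ell(y_{i_0})$ by between one and six. Hence every branch reaches a position with $t-6\le\ell(y_{i_0})<t$.

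At the first such position, make the move $(\pi,\vec d)$ with $d_j=d_{j+4}=t-\ell(y_{i_0})$ and the other depths chosen as before. Its outcomes lie in $Y'$, again by Lemma 2, and they have fewer foreign pairs.

Only finitely many positions have been reached. Put them into $W$, and apply the induction hypothesis to the final outcomes one after another, enlarging the sparse family each time. ∎

**Lemma 5 (Extension).** *For all $q,r$, there is $\rho=\rho(q,r)\ge\max(r,6)$ with the following property. Let $B$ be legal on a forest $F$. Let $0\in A\subseteq F$ with $|A|\le q$, and let $w$ be a vertex of a new tree $T$. Suppose $B_0$ is legal on $N_\rho(A\cup\{w\})$ and agrees with $B$ on $N_\rho(A)$. Then some legal relation on $F\sqcup T$ agrees with $B$ on $F$ and with $B_0$ on $N_r(A\cup\{w\})$.*

*Proof.* For $m\ge\max(r,6)$, we shall define a number $\Lambda(m)$ that depends only on $q$ and $m$. The construction works whenever $\rho\ge m+\Lambda(m)$ and distinct components of $N_m(A)$ are more than $\Lambda(m)$ apart.

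This is enough. Put $m_0=\max(r,6)$, $m_{i+1}=m_i+\Lambda(m_i)$, and $\rho=m_q$. If the separation fails at $m_i$, the number of components drops at $m_{i+1}$. So it holds at some $m=m_i$ with $i<q$.

Let $Z_1,\dots,Z_n$ be the components of $N_m(A\cup\{w\})$. Choose *centres* $z_i\in Z_i$, numbered so that $z_1=0$ and $z_n=w$. Each $Z_i$ has diameter at most $(2m+1)q$. Put $h=(2m+1)q+7$. We shall have $\Lambda(m)\ge12h+1$, so the sets $N_{6h}(Z_i)$ are pairwise disjoint and non-adjacent.

*Step 1: following $B_0$.* Call a position *new* if it has a coordinate in $T$. Let $X_0$ be the set of new marks of $B_0$ inside $N_r(A\cup\{w\})$. For $j<h$, choose a move by (L2) at each mark of $X_j$, and let $X_{j+1}$ consist of the new outcomes. The outcomes that are not new belong to $B$. Put $X=X_0\cup\dots\cup X_h$.

Every coordinate of a position in $X_h$ is a descendant, at depth at least $h$, of a vertex of some $Z_i$. Consequently,

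$(*)$ its level exceeds all levels in that $Z_i$ by at least $7$.

*Step 2: completing in separate trees.* For each $i$, take a separate copy $T_i$ of the tree containing $Z_i$, with $T_n=T$. Let $F^\circ=T_1\sqcup\dots\sqcup T_n$, and let $\iota:F^\circ\to F\sqcup T$ be the natural map. Regard $N_{6h}(Z_i)$ as a subset of $T_i$, and give $z_i$ level $0$ there.

By Lemma 3, the set $X$ is covered by a sparse family in $F^\circ$. Lemma 4, with $X'=X_h$, gives a set $W$ and a sparse family $\mathcal Y$ covering $X\cup W$.

For fixed $q$ and $m$, the data $(F^\circ,\vec z,X,X_h)$ have only finitely many isomorphism types. Fix $W$ and $\mathcal Y$ for each type. Then some $D\ge1$, depending only on $q$ and $m$, has the following properties.

- **(D1)** $|\mathcal Y|\le(D+1)^{1/4}$.
- **(D2)** Every apex of $\mathcal Y$, and every coordinate of a position in $(X\cup W)\setminus T^8$, is within distance $D$ of a centre.
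- **(D3)** Every schedule $f$ of $\mathcal Y$ satisfies $|f(l)-2l|\le D$ for all $l$, and has increment $2$ at all $l\ge D$.

*Step 3: returning to $F$.* Appendix A defines a number $S$, depending only on $q$ and $D$. It shows that $\iota(X\cup W)$ is covered by a sparse family if the centres are more than $24D+6S$ apart in $F\sqcup T$. Put
$$\Lambda(m)=12h+24D+6S+1,\qquad B'=B\cup\iota(X\cup W).$$

Then $B'$ satisfies (L3). It satisfies (L2) by Step 1 and Lemma 4.

For (L1), the positions in $X$ are marks of $B_0$. A coordinate of a position in $W$ has level at least $7$ if it lies in $T_1$, by $(*)$. If it lies in $T_i$ with $1<i<n$, it is within distance $D$ of $z_i$, and so its image is outside $N_6(0)$. If it lies in $T$, it is not in the tree of $0$.

Finally, by $(*)$, every position in $W$ has a coordinate in $T\setminus N_r(w)$. Hence the new marks of $B'$ inside $N_r(A\cup\{w\})$ are exactly those of $X_0$. ∎

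### 3.3 The Model and Its First-Order Formulas

Start with two trees: the tree of $0$, and a tree with a vertex $u$. Let $B$ be the block with all apexes $u$, all schedules $l\mapsto2l-\ell(u)$, and a gauge that vanishes at $(u,\dots,u)$. This relation is nonempty and legal.

Now add trees one at a time by Lemma 5. Each stage has only countably many requests $(q,r,A,B_0)$, and the marks on old trees never change. By dovetailing, we can meet every request of every stage.

Let $M$ be the union, with its relation $B$. This relation is legal, since each instance of (L1)–(L3) involves only finitely many trees. Moreover, $M$ has the following property.

**(Ext)** Let $0\in A\subseteq M$ with $|A|\le q$, and let $\rho=\rho(q,r)$. Let $w$ lie in a new tree, and let $B_0$ be legal on $N_\rho(A\cup\{w\})$ and agree with $B$ on $N_\rho(A)$. Then $M$ has a vertex $w'$, in a tree disjoint from $A$, such that the identity on $N_r(A)$ extends to an isomorphism
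$$(N_r(A\cup\{w\}),E,B_0)\cong(N_r(A\cup\{w'\}),E,B),\qquad w\mapsto w'.$$

From now on, when $\vec a$ is a tuple, $A$ denotes the set of its entries together with $0$.

**Definition 7 (Local relations).** Write $\vec a\equiv_r\vec a'$ if some isomorphism $(N_r(A),E,B)\cong(N_r(A'),E,B)$ fixes $0$ and maps $\vec a$ to $\vec a'$. A relation on $M$ is *$r$-local* if it is invariant under $\equiv_r$. It is *local* if it is $r$-local for some $r$. Let $\mathcal D$ consist of the sets $\{x:\chi(x,\vec c)\}$ with $\chi$ local and $\vec c$ in $M$.

Atomic formulas define local relations. Locality is preserved by Boolean operations, by adding, permuting or identifying arguments, and by substituting $0$ for an argument.

**Lemma 6 (Quantifiers).** *If $\chi(\vec x,y)$ is local, then so is $\exists y.\,\chi(\vec x,y)$.*

*Proof.* Let $\chi$ be $r$-local, and put $\rho=\rho(|\vec x|+1,r)$ and $r'=\max(\rho,3r+1)$. Suppose that $\theta$ witnesses $\vec a'\equiv_{r'}\vec a$ and that $\chi(\vec a,v)$ holds.

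If $v\in N_{2r+1}(A)$, then $(\vec a',\theta^{-1}v)\equiv_r(\vec a,v)$.

Otherwise, extend $\theta|_{N_\rho(A')}$ by a graph isomorphism $N_\rho(w)\to N_\rho(v)$, where $w$ lies in a new tree. The pull-back of $B$ is legal by Lemma 3, so (Ext) gives a vertex $w'$. The ball $N_r(v)$ is disjoint from and non-adjacent to $N_r(A)$. Hence $(\vec a',w')\equiv_r(\vec a,v)$.

In both cases, $\exists y.\,\chi(\vec a',y)$ holds. ∎

### 3.4 Avoiding Marks

**Definition 8 (Clean vertices).** Let $A\ni0$ be finite. A vertex $v$ is *$r$-clean over $A$* if $v\notin N_{2r+1}(A)$ and no mark inside $N_r(A\cup\{v\})$ has a coordinate in $N_r(v)$.

Every vertex within distance $s$ of an $(r+s)$-clean vertex is $r$-clean. If $v$ and $v'$ are $r$-clean over $A$, then $(\vec a,v)\equiv_r(\vec a,v')$.

The *shape* of a geodesic is the word recording whether each step goes up or down.

**Lemma 7.** *Fix $q$, $r$, and a nonempty shape $\sigma$. For all sufficiently large $L$, the following hold over every $A\ni0$ with $|A|\le q$.*

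*(a) Every geodesic of length $L$ contains an $r$-clean vertex.*

*(b) If $z$ is $L$-clean, then for every $m$ there is a geodesic of shape $\sigma^m$ from $z$ all of whose vertices are $r$-clean.*

*Proof.* Implied constants depend only on $q,r,\sigma$. Consider geodesics $v_0,\dots,v_n$ of a fixed length $n$ from a fixed vertex $v_0=z$.

A *slot* consists of a nonempty $I\subseteq[8]$ and vertices $c_i\in N_r(A)$ for $i\notin I$. There are $O(1)$ slots. For each slot, (L3) gives a sparse family covering the marks with $x_i\in N_{n+r}(z)$ for $i\in I$ and $x_i=c_i$ otherwise.

A block of this family *catches* $v$ if it contains a position with $x_i\in N_r(v)$ for $i\in I$ and $x_i=c_i$ otherwise. If $v_t$ is not $r$-clean, then it is caught by a block of some slot, or it is one of the $O(1)$ vertices of $N_{2r+1}(A)$. We make three observations.

**(i)** *Only $O(t^{1/4})$ blocks catch a vertex of $N_t(z)$, for $t\ge1$.*

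Schedules are 3-Lipschitz. So such a block is $4(t+r)$-close to the position that has $z$ on $I$ and $c_i$ elsewhere. Now use sparseness.

**(ii)** *The vertices caught by one block lie within distance $r$ of one cone. Their levels, and their values under the block's labelling $\beta$, lie in intervals of length $O(1)$.*

Take $i\in I$ and use the cone of $u_i$. If the other coordinate of the pair containing $i$ is outside $I$, the schedule determines $\ell(x_i)$. If both coordinates $k,k+4$ of that pair are in $I$, then $|f_k(l)-l|\le2r$ for $l=\ell(x_k)$. Since $f_k(l)-l$ is strictly increasing, this determines $l$ up to $O(1)$.

Thus the level of a caught vertex $v$, and the levels of all eight coordinates, are determined up to $O(1)$. The condition $|g|\le1$ now determines $\sum_i\beta(x_i)$ up to $O(1)$. This sum is $|I|\beta(v)+\sum_{i\notin I}\beta(c_i)+O(1)$, so $\beta(v)$ is determined up to $O(1)$.

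**(iii)** *One block catches $O(1)$ vertices of any geodesic.*

By (T2), all but $O(1)$ vertices of the geodesic that are within distance $r$ of a cone lie on one ascending and one descending segment. By (ii), each of these segments has $O(1)$ caught vertices.

By (i) and (iii), a geodesic of length $L$ has $O(L^{1/4})$ vertices that are not $r$-clean. This proves (a).

For (b), choose a geodesic of shape $\sigma^m$ at random. At each step, choose uniformly among the three or four admissible neighbours. We claim that, for each block and each $s\ge1$,
$$\Pr[\text{the block catches some }v_t\text{ with }t\ge s]=O(s^{-1/2}).$$

Suppose first that $\sigma$ contains an upward step. Then there is an upward step among any $|\sigma|$ consecutive steps. If $v_t$ is within distance $r$ of a cone, (T2) therefore forces the first $t-r-|\sigma|$ steps to follow the geodesic from $z$ to its apex. This has probability $O(3^{-t})$, and the claim follows.

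Suppose next that $\sigma$ has only downward steps. By (ii), the block can catch $v_t$ for only $O(1)$ values of $t$. For each such $t$, the difference $\beta(v_t)-\beta(z)$ is binomial with parameters $t$ and $1/2$. It lies in a given interval of length $O(1)$ with probability $O(t^{-1/2})$. The claim follows again.

Since $z$ is $L$-clean, all $v_t$ with $t\le L-r$ are $r$-clean. Also, $\Pr[v_t\in N_{2r+1}(A)]=O(3^{-t})$. Apply (i) and the claim to each interval $2^j\le t<2^{j+1}$. The probability that some $v_t$ is not $r$-clean is at most
$$\sum_{j:\ 2^{j+1}>L-r}O\big(2^{j/4}\,2^{-j/2}\big).$$
This bound is independent of $m$, and it is less than $1$ for large $L$. ∎

### 3.5 Locality of Transitive Closures

**Lemma 8 (Closures).** *Let $\varphi(x,y,\vec a)$ be a local relation. There is a local relation $\Theta(x,y,\vec a)$ such that, for all $x$ and $\vec a$, the set $\{y:\Theta(x,y,\vec a)\}$ is the least member of $\mathcal D$ that contains $x$ and is closed under $\varphi(\cdot,\cdot,\vec a)$.*

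*Proof.* Let $\varphi$ be $r$-local, and put $q=|\vec a|+1$ and $e=2r+1$. A $\varphi$-step is *short* if its ends are at distance at most $e$, and *long* otherwise. Choose $L\ge r+e$ such that Lemma 7(b) holds for $q$, radius $r+e$, and all nonempty shapes of length at most $e$. Cleanness is over $A$ unless stated otherwise.

Call $(x,y)$ a *jump* if $x$ and $y$ are $L$-clean and $x$ has a short $\varphi$-step to a vertex other than itself. By Lemma 6, this is a local relation of $x,y,\vec a$. Let $\Theta(x,y,\vec a)$ say that $y$ is reachable from $x$ by finitely many $\varphi$-steps and jumps. The lemma follows from two claims.

**Claim 1.** *Every $P\in\mathcal D$ that is closed under $\varphi$-steps is closed under jumps.*

There are a finite set $C\ni0$ and a number $s$ such that $P$ contains either all or none of the vertices that are $s$-clean over $C$.

Let $(x,y)$ be a jump with $x\in P$, and let $\sigma$ be the shape of a nontrivial short step from $x$. By $r$-locality, every geodesic of shape $\sigma$ that starts at an $(r+e)$-clean vertex gives a $\varphi$-step.

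By Lemma 7(b), there are arbitrarily long geodesics of shape $\sigma^m$ from $x$ that consist of $(r+e)$-clean vertices. Every $|\sigma|$-th vertex on them belongs to $P$. By Lemma 7(a), a sufficiently long one contains a vertex that is $(s+e)$-clean over $C$. So $P$ contains a vertex that is $s$-clean over $C$, and hence it contains all such vertices.

Apply the same argument at $y$, using the shape of the reversed geodesic. It gives a vertex, $s$-clean over $C$, from which $y$ is reachable by $\varphi$-steps. Hence $y\in P$.

**Claim 2.** *Shortest paths of $\varphi$-steps and jumps have length bounded independently of their ends and of $\vec a$.*

Consider a shortest path. It repeats no vertex, so it has boundedly many vertices in $N_e(A)$. It contains at most one jump, since the start of one jump can jump directly to the end of a later one.

A *stretch* is a maximal segment of the path whose vertices are joined by short $\varphi$-steps. Stretches have bounded diameter. Otherwise, by Lemma 7(a), the geodesic between two vertices of a stretch would contain two $(L+e)$-clean vertices more than $3e$ apart. Since $M$ is a forest, the stretch passes within distance $e$ of both. It therefore contains two $L$-clean vertices more than $e$ apart, and a jump between them would shorten the path. Thus every stretch has at most $K$ vertices, for a fixed $K$.

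Suppose that the path is very long. Then it contains consecutive stretches $S_0,\dots,S_{n+1}$, with $n$ as large as we wish, that avoid $N_e(A)$ and are joined by long $\varphi$-steps. Put $r'=r+Ke$, and let $v_i$ be the first vertex of $S_i$.

We first move $S_1,\dots,S_n$ into separate trees. For each $i$ in turn, let $A'$ consist of $A$ and all vertices of the current path, and let $\rho'=\rho(|A'|,r')$. Pull $B$ back along the identity on $N_{\rho'}(A')$ together with a graph isomorphism $N_{\rho'}(w)\to N_{\rho'}(v_i)$, where $w$ lies in a new tree. Property (Ext) gives a copy of $S_i$ in a tree disjoint from $A'$. Replace $S_i$ by this copy.

The $r$-balls around the vertices of $S_i$ were disjoint from and non-adjacent to $N_r(A)$. The $r$-balls around the two ends of a long step are also disjoint and non-adjacent. So every step keeps its $\equiv_r$-class together with $\vec a$, and we still have a shortest path. We may therefore assume that $S_1,\dots,S_n$ lie in distinct trees disjoint from $A$.

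Now put $\rho=\rho(q+2,r')$. If $n$ is large enough, the pigeonhole principle gives $1<i<j<n$ and an isomorphism
$$\gamma:(N_\rho(A\cup\{v_i\}),E,B)\cong(N_\rho(A\cup\{v_j\}),E,B)$$
that fixes $N_\rho(A)$ pointwise and maps the sequence $S_i$ to $S_j$.

Let $u$ be the last vertex of $S_{i-1}$, and let $v=v_{j+1}$. Take $w$ in a new tree and a graph isomorphism $\theta:N_\rho(w)\to N_\rho(v_i)$. Define $B_0$ on $N_\rho(A\cup\{u,v,w\})$ as the union of three relations:

- $B$ on $N_\rho(A\cup\{u,v\})$;
- the pull-back of $B$ to $N_\rho(A\cup\{u,w\})$ along $\mathrm{id}\cup\theta$;
- the pull-back of $B$ to $N_\rho(A\cup\{v,w\})$ along $\mathrm{id}\cup\gamma\theta$.

Each is legal by Lemma 3, and they agree on their overlaps. Each of their domains is a union of components of the whole domain. A product of eight components that lies in none of the three domains has no marks. Hence $B_0$ is legal.

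By (Ext), $M$ contains a copy of $S_i$ that can be entered from $u$, as $S_i$ is, and left for $v$, as $S_j$ is. Replacing $S_i,\dots,S_j$ by this copy shortens the path. This contradiction proves Claim 2.

By Claim 2 and Lemma 6, the relation $\Theta$ is local. So $\{y:\Theta(x,y,\vec a)\}$ belongs to $\mathcal D$. It contains $x$ and is closed under $\varphi$-steps. By Claim 1, it is the least such member of $\mathcal D$. ∎

**Lemma 9.** *$(M,\mathcal D)$ is a Henkin model in which $H$ and $\forall x.\,R(x)$ are true and $B$ is nonempty.*

*Proof.* By induction on formulas, using Lemmas 6 and 8, every formula defines a local relation. Thus $(M,\mathcal D)$ is a Henkin model. The relation $B$ is legal and nonempty, so $H$ holds.

The set defined by $R$ is $r$-local for some $r$. It contains $0$ and is closed under taking parents. By Lemma 7(a), some ancestor of $0$ is $r$-clean over $\{0\}$. Hence all vertices that are $r$-clean over $\{0\}$ satisfy $R$. By Lemma 7(a) again, every vertex has such a descendant. So every vertex satisfies $R$. ∎

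Any mark of $M$ therefore falsifies $\mathsf{Desc}$. Together with Theorem 1 and Lemma 1, this gives the main theorem.

**Theorem 2 (Inequivalence of $\mathrm{CRTC}^\omega_G$ and $\mathrm{RTC}_G$).** *The sequent $\mathsf{Desc}$ has a cut-free proof in $\mathrm{CRTC}^\omega_G$ and has no proof in $\mathrm{RTC}_G$. Hence $\mathrm{CRTC}^\omega_G$ is strictly stronger than $\mathrm{RTC}_G$, and it is not sound for Henkin models.*

## 4 Inequivalence in First-Order Logic with Inductive Predicates

We return to $\mathrm{LKID}$ and $\mathrm{CLKID}^\omega$ [4]. Read $R$ in $\mathsf{Desc}$ as the inductive predicate with productions
$$\frac{}{R(0)}\qquad\qquad\frac{E(y,x)\quad R(y)}{R(x)}.$$

**Definition 9 (Closure extensions).** A *closure extension* is obtained by finitely many steps of the following two kinds, in any order.

1. Add an ordinary predicate $Q$ with the axiom $\forall\vec z.(Q(\vec z)\leftrightarrow\varphi(\vec z))$, where $\varphi$ is any formula in the earlier symbols.
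2. For earlier ordinary predicates $Q_0,Q_1$, add an inductive predicate $P$ with productions
$$\frac{Q_0(x,\vec z)}{P(x,\vec z)}\qquad\qquad\frac{Q_1(y,x,\vec z)\quad P(y,\vec z)}{P(x,\vec z)}.$$

The order predicate that makes 2-Hydra provable has this form, with $Q_0$ expressing $x=z$ and $Q_1$ expressing $x=sy$. No extension of this form makes $\mathsf{Desc}$ provable.

**Theorem 3.** *$\mathsf{Desc}$ has a cut-free proof in $\mathrm{CLKID}^\omega$ with $R$ as the only inductive predicate. It is not provable in $\mathrm{LKID}$ from the axioms and productions of any closure extension.*

*Proof.* Unfolding $R(u)$ on the left gives the case $u=0$ and the case $u=y,\ E(v,y),\ R(v)$. With the equality rules, these yield the derived rule in the proof of Lemma 1. The rest of that proof is unchanged.

For the second assertion, expand $M$ step by step. Interpret $Q$ by its defining formula, and interpret $P(x,\vec z)$ by
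$$\exists x_0.\big(Q_0(x_0,\vec z)\wedge(\mathit{RTC}_{y,y'}\,Q_1(y,y',\vec z))(x_0,x)\big).$$
All these relations are local. For each $\vec z$, the set $P(\cdot,\vec z)$ is closed under its productions and is contained in every member of $\mathcal D$ closed under them. The same holds for $R$. Every formula of the extension defines sets in $\mathcal D$, so the introduction and induction rules of $\mathrm{LKID}$ are sound in the expansion. The sequent $\mathsf{Desc}$ is still false there. ∎

*Remark.* Saotome and Nakazawa [12] prove that the substitution rule can be eliminated from a cut-free $\mathrm{CLKID}^\omega$ proof, without adding cuts, if all its substitutions map variables to variables or constants. Our proof meets this condition. Thus $\mathsf{Desc}$ has a $\mathrm{CLKID}^\omega$ proof with neither cut nor substitution.

## 5 Conclusion

Cyclic proofs are strictly stronger than explicit induction in transitive closure logic. This answers the question of Cohen and Rowe, and it shows that the assumption of arithmetic cannot be dropped from their equivalence theorem. It also shows that the failure of the Brotherston–Simpson conjecture cannot be repaired by adding transitive closures.

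One question that remains concerns closure operators on tuples. Our model relies on the fact that the operator of $\mathrm{RTC}_G$ moves one vertex at a time, whereas the tokens in a block move in pairs. We do not know whether explicit induction for closures on tuples of unbounded length proves every theorem of $\mathrm{CRTC}^\omega_G$.

Another question is the least number of tokens needed for a separation. We use four pairs so that the two gauges in Lemma 4 can be controlled at the same time.

## A Details of Step 3 in Lemma 5

We keep the notation of Lemma 5 and construct a sparse family covering $\iota(X\cup W)$. Several centres may lie in the same tree of $F$, so their cones may meet far below. We alter the schedules, beyond the region that must be covered, to keep the blocks apart. The blocks in $T^8$ are kept unchanged, and we consider only the others.

**Choice of shifts.** Let $\lambda_i$ be the level of $z_i$ in $F\sqcup T$. For $p=(i,j)\in[n]^2$, put $\alpha_p=\lambda_j-2\lambda_i$. List these $p$ in order of non-increasing $\lambda_i$.

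Successively choose the least integer $s_p\ge0$ such that $\alpha_p+s_p$ is at distance greater than $4D$ from the interval $[\alpha_{p'},\alpha_{p'}+s_{p'}]$, for every earlier $p'$. Each earlier $p'$ excludes at most $s_{p'}+8D+1$ values. Hence all $s_p$ are bounded by a number $S$ that depends only on $q$ and $D$. Put
$$\eta_p(l)=\min\big(s_p,\max(0,l-3D)\big).$$
From now on, assume that distinct centres are more than $24D+6S$ apart in $F\sqcup T$.

**The new blocks.** A block of $\mathcal Y$ has *type $(i,j)$ at $k$* if its apexes satisfy $u_k\in T_i$ and $u_{k+4}\in T_j$. When the type at $k$ is $p$, replace $f_k$ by $f_k+\eta_p$. By (D3), this is still a schedule. By (D2), the positions in $(X\cup W)\setminus T^8$ are still covered.

Transport each altered block to $F\sqcup T$. Its apexes are mapped by $\iota$, and its schedules are translated by the $\lambda_i$. Its gauge is transported on the balls $N_D(z_i)$ as in Lemma 3; this is possible because their images are disjoint and non-adjacent. The resulting blocks cover $\iota((X\cup W)\setminus T^8)$.

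By (D1), sparseness needs checking only for $\delta<D$. Fix such a $\delta$ and a position $\vec x$.

**Blocks from different products.** Suppose that $\vec x$ is $\delta$-close to two blocks that come from different products of trees of $F^\circ$. At some $k$, they have different types $p=(i,j)$ and $p'=(i',j')$, where $p'$ is earlier in the list. Put
$$\alpha=\ell(x_{k+4})-2\ell(x_k),\qquad l=\ell(x_k)-\lambda_i,\qquad l'=\ell(x_k)-\lambda_{i'}.$$
The order of the list gives $l'\le l$. Closeness and (D3) give
$$|\alpha-\alpha_p-\eta_p(l)|\le2D,\qquad|\alpha-\alpha_{p'}-\eta_{p'}(l')|\le2D.$$
By the choice of $s_p$, we cannot have $\eta_p(l)=s_p$. Thus $l'\le l<3D+S$. The same two inequalities then show that $\ell(x_{k+4})-\lambda_j$ and $\ell(x_{k+4})-\lambda_{j'}$ are at most $8D+3S$.

Suppose that a vertex is within distance $D$ of a cone whose apex lies in $N_D(z)$, and that its level is at most $\ell(z)+t$. Then it is within distance $t+4D$ of $z$. Hence $x_k$ is within distance $12D+3S$ of both $z_i$ and $z_{i'}$, and $x_{k+4}$ is within this distance of both $z_j$ and $z_{j'}$. The separation of the centres gives $p=p'$, a contradiction.

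**Blocks from the same product.** All blocks $\delta$-close to $\vec x$ therefore come from one product of trees of $F^\circ$. Assume that there is at least one, and lift $\vec x$ to that product. We modify $\vec x$ so that it becomes $\delta$-close to the unaltered versions of all these blocks.

Fix $k$, let $p=(i,j)$ be their common type at $k$, and put $\eta=\eta_p(\ell(x_k))$. If $\eta=0$, the $k$-th pair needs no change. Otherwise $\ell(x_k)>3D$, and closeness gives
$$\ell(x_{k+4})-\eta\ \ge\ 2\ell(x_k)-2D\ >\ 4D.$$
So $x_{k+4}$ is farther than $D$ from the ball $N_D(z_j)$. Let $v$ be the vertex of this ball nearest to $x_{k+4}$.

For each of the blocks, the geodesic from $x_{k+4}$ to its apex $u_{k+4}$ passes through $v$. By (T2), it enters the cone of $u_{k+4}$ within $\delta$ steps and stays there. Hence $v$ lies in all these cones. Replace $x_{k+4}$ by a descendant of $v$ at level $\ell(x_{k+4})-\eta$.

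After doing this for each $k$, we have one position that is $\delta$-close to all the corresponding blocks of $\mathcal Y$. Since $\mathcal Y$ is sparse, their number is at most $(\delta+1)^{1/4}$. ∎
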